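# Rates of convergence for Croot's limit, with extensions to all linear systems and to composite moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Croot proved that the least density of three-term progressions in a subset of $\mathbb Z_p$ of given density converges as $p\to\infty$. We show that the error is $O((\log\log p)^2/\log p)$. We also prove convergence, with error $O(\exp(-(\log\log p)^c))$, for every system of integer linear forms, with no finite complexity assumption. For progressions of any length our estimates apply to composite moduli, and show that the minimum depends asymptotically only on the small divisors of the modulus.

## 1. Introduction

For functions on $\mathbb Z_N=\mathbb Z/N\mathbb Z$ put
$$\Lambda(f_1,f_2,f_3)=\mathbb E_{x,y}f_1(x)f_2(y)f_3(2y-x),\qquad \Lambda(f)=\Lambda(f,f,f).$$
Let $\rho(\alpha,N)$ be the minimum of $\Lambda(f)$ over $f:\mathbb Z_N\to[0,1]$ with $\mathbb Ef\ge\alpha$.

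More generally, a *system* is a tuple $\Psi=(\psi_1,\dots,\psi_t)$ of nonzero linear forms $\mathbb Z^D\to\mathbb Z$. For $A\subseteq\mathbb Z_N$ put
$$S_\Psi(A)=\mathbb E_{n\in\mathbb Z_N^D}\prod_i1_A(\psi_i(n)),\qquad m_\Psi(\alpha,N)=\min_{|A|\ge\alpha N}S_\Psi(A).$$
For three-term progressions, random rounding shows that $m_\Psi$ and $\rho$ differ by $O(N^{-1/2})$.

### Previous results

Croot [6] proved that $\rho(\alpha,p)$ tends to a limit $\rho(\alpha)$ along the primes, and that $\rho(2/3,N)$ does not converge along the odd integers.

The strongest extension I know is due to Candela and Sisask [4]. They proved that $m_\Psi(\alpha,N)$ converges if the forms are *pairwise linearly independent* and the *least prime factor of $N$ tends to infinity*. For systems of complexity one or two, the limit has been expressed as an extremal problem on a compact group by Sisask (see [5]), Szegedy [15], and Candela and Szegedy [5]. Green and Sisask [8] evaluated $\rho(\alpha)$ for $\alpha$ near $1$.

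These convergence theorems are qualitative. I know of no published rate for general $\alpha$, even for three-term progressions.

### New results

Write $N\preceq_QM$ if $M\ge Q$ and every divisor of $N$ that is at most $Q$ also divides $M$. Any two primes greater than $Q$ are related in both directions. Throughout, $Q\ge20$.

**Theorem 1.** *If $N$ is odd and $N\preceq_QM$, then for all $\alpha\in[0,1]$,*
$$\rho(\alpha,M)\le\rho(\alpha,N)+C\frac{(\log\log Q)^2}{\log Q},$$
*where $C$ is absolute. In particular, uniformly in $\alpha$,*
$$|\rho(\alpha,p)-\rho(\alpha)|\ll\frac{(\log\log p)^2}{\log p}.$$

Keeping the $d$ largest Fourier coefficients of a function can change $\Lambda$ by about $d^{-1/2}$, and rectification handles at most about $\log p$ frequencies. So optimising the usual Fourier argument leads only to about $(\log p)^{-1/2}$. We get past this by showing that whenever smoothing loses much, an extra oscillation more than recovers the loss.

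Call $N$ *admissible* for $\Psi$ if $\gcd(N,ab)=1$ whenever $\psi_i=(a/b)\psi_j$ with $a/b$ in lowest terms. For any system, all large primes are admissible. For pairwise independent forms, such as $k$-term progressions, *every* $N$ is admissible.

**Theorem 2.** *For every finite family $\mathcal F$ of systems there are $c,C>0$ with the following property. Let $N\preceq_QM$, with $N$ and $M$ admissible for all $\Psi\in\mathcal F$. Then for every $A\subseteq\mathbb Z_N$ there is $A'\subseteq\mathbb Z_M$ with*
$$|S_\Psi(A')-S_\Psi(A)|\le C\exp(-(\log\log Q)^c)\qquad(\Psi\in\mathcal F).$$

**Corollary 3.** *Let $\Psi$ be any system.*

*(a) The limit $m_\Psi(\alpha)=\lim_pm_\Psi(\alpha,p)$ exists, and uniformly in $\alpha$,*
$$|m_\Psi(\alpha,p)-m_\Psi(\alpha)|\ll_\Psi\exp(-(\log\log p)^{c_\Psi}).$$

*(b) Let $N_i\to\infty$ be admissible, and suppose each positive integer divides either all large $N_i$ or no large $N_i$. Then $m_\Psi(\alpha,N_i)$ converges. For fixed $\Psi$ and $\alpha$, the limit depends only on the set of eventual divisors, and it does not increase when that set is enlarged.*

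*(c) For any finite family $\mathcal F$ of systems, the largest density of a set $A\subseteq\mathbb Z_p$ with $S_\Psi(A)=0$ for all $\Psi\in\mathcal F$ converges as $p\to\infty$.*

Every sequence of admissible moduli tending to infinity has a subsequence as in (b). So small divisors are the only cause of the oscillation Croot found. For $k$-term progressions, the upper limit over all $N$ is the limit along the primes, and the lower limit is the limit along $n!$. Part (c) was proved in [4] for pairwise independent forms. We do not claim that the rates are optimal, and we do not evaluate the limits.

The proof of Theorem 1 (§§2–3) is elementary. Theorem 2 (§§4–7) uses the inverse theorem of Leng, Sah and Sawhney and the equidistribution theorem of Leng.

We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\mathbb Z$, and $|\cdot|$ for the sup norm of a vector or matrix.

## 2. Changing the denominator

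For $v,v'\in\mathbb R^r$, write $v\sim_Kv'$ if $|v-v'|\le1/K$ and
$$k\cdot v=m\iff k\cdot v'=m\qquad\text{for all }k\in\mathbb Z^r,\ m\in\mathbb Z\text{ with }|k|,|m|\le K.$$
We use the same notation for matrices, regarded as vectors. The next lemma is in the spirit of the rectification principles of [2].

**Lemma 4.** *Let $K$ be a positive integer and $v\in\frac1N\mathbb Z^r$. Suppose $N\preceq_QM$ with $Q\ge(2rK)^{Cr}$, for a suitable absolute $C$. Then there is $v'\in\frac1M\mathbb Z^r$ with $v\sim_Kv'$.*

*Proof.* Let $E$ be the affine space cut out by all equations $k\cdot x=m$ with $|k|,|m|\le K$ that $v$ satisfies. Write it as $Bx=b$, using a linearly independent subfamily of these equations. All minors of $B$ have size at most $H=(rK)^r$. Let $\Delta$ be a nonzero maximal minor, with $\Delta=1$ if $B$ is empty.

The integers $n$ for which $Bx=nb$ has an integer solution form an ideal. It contains $N$, and it contains $\Delta$ by Cramer's rule. Since $\gcd(N,\Delta)\le H\le Q$, this gcd divides $M$. Hence $E$ contains a point $x_0\in\frac1M\mathbb Z^r$.

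By Cramer's rule, $\ker B$ has a basis of integer vectors $w_i$ with $|w_i|\le H$. Write $v=x_0+M^{-1}\sum\lambda_iw_i$ and put $T=(2K+1)^{r+1}+1$. Consider the points
$$x_0+M^{-1}\sum n_iw_i,\qquad n_i\in\mathbb Z\cap[\lambda_i,\lambda_i+T).$$
They lie in $E$, within $rTH/M\le1/K$ of $v$. An equation that fails at $v$ holds for at most a fraction $1/T$ of them. There are fewer than $T$ equations to consider, so one of the points is as required. ∎

## 3. Three-term progressions

In this section $N$ is odd. The Bohr set
$$\operatorname{Bohr}(\Xi,\beta)=\{t\in\mathbb Z_N:\|\xi t/N\|\le\beta\text{ for all }\xi\in\Xi\}$$
has rank $|\Xi|$ and radius $\beta\le1/2$. Call $t$ a *$\tau$-period* of a set $B$ if $|B\triangle(B+t)|\le\tau|B|$. We use Bourgain's lemma on regular Bohr sets ([3]; see [16, §4.4]) in the following form, for $0<\tau\le1$ and an absolute $c>0$.

**(R)** Given $\Xi\ne\emptyset$ and $\beta$, there is $\beta_1\in[\beta/2,\beta]$ such that every element of $\operatorname{Bohr}(\Xi,c\tau\beta/|\Xi|)$ is a $\tau$-period of $\operatorname{Bohr}(\Xi,\beta_1)$.

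### 3.1 Transfer with a gain

The principle that a function far from an indicator cannot minimise $\Lambda$ appears in Croot's work [7]. We need a quantitative form that also changes the modulus.

**Lemma 5.** *Let $0<\tau\le1$. Let $g:\mathbb Z_N\to[0,1]$ satisfy $\|g(\cdot+t)-g\|_\infty\le\tau$ for all $t$ in a Bohr set of rank $r\ge1$ and radius $\beta$. If $N\preceq_QM$ and $Q\ge(2r/\beta\tau)^{Cr}$, for a suitable absolute $C$, then*
$$\rho(\mathbb Eg,M)\le\Lambda(g)-\tfrac1{32}\Lambda(g(1-g))+O(\tau).$$

*Proof.* Let $v\in[0,1)^r$ list the numbers $\xi/N$, where $\xi$ runs over the frequencies of the Bohr set. Put $\kappa(\theta)=\prod_{i=1}^r\cos^{2K}(\pi\theta_i)$. Its Fourier coefficients are nonnegative and supported on $|k|\le K$, so
$$Z:=\mathbb E_{n\in\mathbb Z_N}\kappa(nv)=\sum_{k\cdot v\in\mathbb Z}\hat\kappa(k)\ge\hat\kappa(0)\ge(2K+1)^{-r}.$$
Outside the Bohr set, $\kappa(nv)\le e^{-K\beta^2}$. Choose $K\le(2r/\beta\tau)^{O(1)}$ with $(2K+1)^re^{-K\beta^2}\le\tau$. Then
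$$P(\theta)=Z^{-1}\mathbb E_{m\in\mathbb Z_N}g(m)\kappa(\theta-mv)$$
satisfies $P(nv)=g(n)+O(\tau)$ and $\mathbb E_nP(nv)=\mathbb Eg$.

Lemma 4 gives $v'\in\frac1M\mathbb Z^r$ with $v\sim_{12rK}v'$. In particular,
$$k\cdot v\in\mathbb Z\iff k\cdot v'\in\mathbb Z\qquad(|k|\le6K).\tag{1}$$
Define $g'(n)=P(nv')$ on $\mathbb Z_M$. By (1),
$$\mathbb E_m\kappa(nv'-mv)=\sum_{k\cdot v\in\mathbb Z}\hat\kappa(k)e(nk\cdot v')=Z,$$
so $0\le g'\le1$. Put $u'=g'(1-g')$.

Three characters $e(n\theta_i)$ contribute to $\Lambda$ exactly when $\theta_1-\theta_3$ and $\theta_2+2\theta_3$ are integers. Both $P$ and $P(1-P)$ have frequencies $|k|\le2K$. Thus (1) gives
$$\mathbb Eg'=\mathbb Eg,\qquad\Lambda(g')=\Lambda(g)+O(\tau),\qquad\Lambda(u')=\Lambda(g(1-g))+O(\tau).$$

Choose $\theta\in\frac1M\mathbb Z$ with $j\theta+k\cdot v'\notin\mathbb Z$ for $1\le j\le6$ and $|k|\le6K$. This excludes at most $21(12K+1)^r<M$ values modulo $1$. Set
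$$g''(n)=g'(n)+\tfrac12u'(n)(\cos2\pi n\theta-\cos4\pi n\theta).$$
Then $0\le g''\le1$ and $\mathbb Eg''=\mathbb Eg$. Expand each copy of $g''$ in $\Lambda(g'')$ in powers of $e(n\theta)$. By the choice of $\theta$, only the exponent triples $(0,0,0)$ and $\pm(1,-2,1)$ survive. Hence $\Lambda(g'')=\Lambda(g')-\frac1{32}\Lambda(u')$. ∎

### 3.2 Almost-periodicity in terms of local variance

Fix $f:\mathbb Z_N\to[0,1]$ and put
$$T(t)=\mathbb E_{x,y}f(x)f(y)f(2y-x+t),\qquad f_B(x)=\mathbb E_{a\in B}f(x+a),\qquad u_B=f_B(1-f_B).$$
Since $f^2\le f$, the variance of $f$ on $x+B$ is at most $u_B(x)$.

**Lemma 6.** *Let $d\ge2$ be an integer and $\tau=d^{-2}$. Let $B=-B$ and $B'$ be nonempty, and suppose $2b$ is a $\tau$-period of $B$ for each $b\in B'$. Then there is $\Xi$ with $|\Xi|\le d$ such that every $\tau$-period $t$ of $B'$ in $\operatorname{Bohr}(\Xi,1/d)$ satisfies*
$$|T(2t)-T(0)|\ll\sqrt{\Lambda(u_B,u_{B'},u_B)/d}+\tau.$$

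*Proof.* For each $x$ choose $h_x$, supported on $B$, with
$$f(x+a)-f_B(x)=\sqrt{u_B(x)}\,h_x(a)\quad(a\in B),\qquad\mathbb E_{a\in B}h_x(a)^2\le1.$$
Put $H_{x,z}(b)=|B|^{-1}\sum_ah_x(a)h_z(2b-a)$, so that $|H_{x,z}|\le1$ everywhere. For $b\in B'$, the hypothesis on $B$ gives
$$\mathbb E_{a\in B}f(x+a)f(z+2b-a)=f_B(x)f_B(z)+\sqrt{u_B(x)u_B(z)}\,H_{x,z}(b)+O(\tau).\tag{2}$$

Let $t$ be a $\tau$-period of $B'$ and write $z=2y-x$. A change of variables gives
$$T(2t)=\mathbb E_{x,y}\mathbb E_{b\in B'}f(y+b-t)\,\mathbb E_{a\in B}f(x+a)f(z+2b-a).$$
Insert (2), shift $b$ by $t$, and subtract the same formula for $t=0$. This yields
$$T(2t)-T(0)=\mathbb E_{x,y}\sqrt{u_B(x)u_B(z)}\;\mathbb E_{b\in B'}f(y+b)\big(H_{x,z}(b+t)-H_{x,z}(b)\big)+O(\tau).$$
The last bracket has mean $O(\tau)$ on $B'$, so we may replace $f(y+b)$ by $f(y+b)-f_{B'}(y)$. Cauchy–Schwarz now gives
$$|T(2t)-T(0)|\le\Lambda(u_B,u_{B'},u_B)^{1/2}E(t)^{1/2}+O(\tau),$$
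where
$$E(t)=\mathbb E_{x,z}\mathbb E_{b\in B'}|H_{x,z}(b+t)-H_{x,z}(b)|^2.$$
Here $x,z$ are independent and uniform, because $N$ is odd. It remains to choose $\Xi$ so that $E(t)\ll1/d$.

Put $c_x(\xi)=(N|B|)^{-1/2}\sum_ah_x(a)e(-2^{-1}\xi a/N)$, with $2^{-1}$ taken modulo $N$. Then
$$H_{x,z}(b)=\sum_\xi c_x(\xi)c_z(\xi)e(\xi b/N).$$
Define
$$\pi(\xi)=\mathbb E_x|c_x(\xi)|^2,\qquad\mu(\xi)=\mathbb E_{b\in B'}e(\xi b/N),\qquad\delta_t(\xi)=|e(\xi t/N)-1|.$$
Parseval gives $\sum\pi(\xi)\le1$. Expand the square in $E(t)$, use the independence of $x$ and $z$, and note that $|\mathbb E_xc_x(\xi)\overline{c_x(\xi')}|^2\le\pi(\xi)\pi(\xi')$. We obtain
$$E(t)\le\sum_{\xi,\xi'}\pi(\xi)\pi(\xi')\,\delta_t(\xi)\delta_t(\xi')\,|\mu(\xi-\xi')|.\tag{3}$$

Call $\xi,\xi'$ *neighbours* if $|\mu(\xi-\xi')|\ge1/d$. Since $\delta_t(\zeta)|\mu(\zeta)|\le\tau$ for all $\zeta$, neighbours satisfy $\delta_t(\xi-\xi')\le1/d$.

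Choose $\Xi$ greedily. While some $\xi$ has uncovered neighbours of total $\pi$-mass at least $1/d$, add $\xi$ to $\Xi$ and declare its neighbours covered. This takes at most $d$ steps and does not depend on $t$.

If $t\in\operatorname{Bohr}(\Xi,1/d)$, every covered $\xi$ has $\delta_t(\xi)\ll1/d$. So pairs with a covered member contribute $O(1/d)$ to (3). Pairs of uncovered neighbours contribute at most $4/d$, because the process has stopped. Pairs of non-neighbours also contribute at most $4/d$. ∎

### 3.3 Proof of Theorem 1

We may assume $Q$ is large. Put
$$d=\lfloor\log Q/(\log\log Q)^2\rfloor,\qquad\tau=d^{-2},\qquad J=\lceil\log_2\log_2d\rceil.$$
Let $f$ attain $\rho(\alpha,N)$. We may assume $\rho(\alpha,M)\ge\Lambda(f)$, since otherwise there is nothing to prove.

We construct Bohr sets $\mathcal B_0=\operatorname{Bohr}(\{0\},1/2),\mathcal B_1,\dots,\mathcal B_J$, where $\mathcal B_i$ has rank at most $1+id$ and radius $\beta_i\ge d^{-O(i+1)}$. Write $\omega_i=\max_{t\in\mathcal B_i}|T(t)-T(0)|$.

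Given $\mathcal B_i$, apply (R) twice. We get Bohr sets $B,B',B''$ with the same frequencies as $\mathcal B_i$ and radii in $[d^{-O(1)}\beta_i,\beta_i/4]$, such that:

- $2b$ is a $\tau$-period of $B$ for every $b\in B'$;
- every element of $B''$ is a $\tau$-period of both $B$ and $B'$.

Put $g=(f_B+f_{B'})/2$ and $\lambda_i=\Lambda(u_B,u_{B'},u_B)$. The number $\Lambda(g)$ is a weighted average of values $T(a-2b+c)$ with $a,b,c\in B\cup B'$, so $\Lambda(g)\le\Lambda(f)+\omega_i$. By concavity $g(1-g)\ge(u_B+u_{B'})/2$, so $\Lambda(g(1-g))\ge\lambda_i/8$.

Apply Lemma 5 to $g$ and $B''$. It requires $\log Q\ge CJ^2d\log d$, which holds by the choice of $d$. We obtain
$$\rho(\alpha,M)\le\Lambda(f)+\omega_i-\lambda_i/256+O(\tau).\tag{4}$$
Our assumption therefore forces $\lambda_i\ll\omega_i+\tau$.

If $i<J$, take $\Xi$ from Lemma 6. Adjoin it to the frequencies of $B''$, reduce the radius to $1/d$ if it is larger, and let $\mathcal B_{i+1}$ be the image of the resulting set under $t\mapsto2t$. As $N$ is odd, this is a Bohr set of the required rank and radius. Lemma 6 gives
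$$\omega_{i+1}\ll\sqrt{(\omega_i+\tau)/d}+\tau.$$

Thus $x_i=\max(1,d\omega_i)$ satisfies $x_0\le d$ and $x_{i+1}\le C\sqrt{x_i}$. Hence $x_J\le C^2d^{2^{-J}}\ll1$, and (4) with $i=J$ gives $\rho(\alpha,M)\le\Lambda(f)+O(1/d)$.

For the statement about primes, apply this in both directions to primes $p<p'$ with $Q=p-1$, and let $p'\to\infty$. ∎

## 4. Tools for Theorem 2

### 4.1 Cited results

We use the standard notions of Gowers norm, filtered nilmanifold, Mal'cev basis, complexity and Lipschitz norm [9, 11]. The lower central series is $G=G_{(1)}\supseteq G_{(2)}\supseteq\cdots$. A *horizontal character* of $G/\Gamma$ is a continuous homomorphism $G\to\mathbb R$ that is integer-valued on $\Gamma$.

**Theorem A** (Leng–Sah–Sawhney [12, Theorem 1.2]). *Let $0<\delta<1/2$, $|f|\le1$ and $\|f\|_{U^{s+1}[N]}\ge\delta$. Then there are a degree $s$ nilmanifold $G/\Gamma$, a polynomial sequence $g$ and a function $F$ with*
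$$|\mathbb E_{n\in[N]}f(n)\overline{F(g(n)\Gamma)}|\ge1/K.$$
*The dimension is at most $\log(1/\delta)^{O_s(1)}$. The complexity, the Lipschitz norm of $F$, and $K$ are at most $\exp(\log(1/\delta)^{O_s(1)})$.*

**Theorem B** (Leng [11]; also [12, Theorem 5.2]). *Let $G/\Gamma$ be an $r$-step nilmanifold of dimension $d$, degree $k$ and complexity at most $K$, and let $g:\mathbb Z^D\to G$ be a polynomial sequence. Let $0<\delta<1/10$. Suppose $F$ has Lipschitz norm at most $K$ and $F(zx)=e(\xi(z))F(x)$ for $z\in G_{(r)}$, where $0<|\xi|\le K/\delta$. Put $K_1=(K/\delta)^{Cd^C}$, for a suitable $C=C(k,D)$.*

*If $X>K_1$ and $|\mathbb E_{n\in[X]^D}F(g(n)\Gamma)|\ge\delta$, then there are at most $d$ horizontal characters $\eta_i$, of size at most $K_1$, such that:*

1. *writing $\eta_i(g(n))=\sum_ja_{ij}\binom nj$, we have $\|a_{ij}\|\le K_1/X$ for every multi-index $j\ne0$;*
2. *$\xi([\dots[w_1,w_2],\dots,w_r])=0$ whenever $w_1,\dots,w_r\in\bigcap_i\ker\eta_i$.*

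### 4.2 The generalised von Neumann inequality for all moduli

**Lemma 7.** *Let $L_1,\dots,L_r$ be nonzero, pairwise independent integer forms, and let $s\ge r$. For every $N$ and all $f_j:\mathbb Z_N\to[-1,1]$,*
$$\Big|\mathbb E_n\prod_jf_j(L_j(n))\Big|\ll_{L_1,\dots,L_r}\min_j\|f_j\|_{U^{s+1}}.$$

*Proof.* We bound the average in terms of $f_1$. The value $L_1(n)$ is uniform on a subgroup of bounded index. For $r=1$ the average is therefore $O(\|\hat f_1\|_\infty)=O(\|f_1\|_{U^2})$.

For $r\ge2$, choose integer vectors $w_2,\dots,w_r$ with $L_j(w_j)=0$ and $c_j=L_1(w_j)\ne0$. Shift $n$ by $\sum h_jw_j$ and apply Cauchy–Schwarz $r-1$ times. The resulting expression is nonnegative for each $n$, so we may replace $L_1(n)$ by a uniform $x$ at the cost of a constant factor. With $\Delta_hg(x)=g(x)g(x+h)$, the $2^{r-1}$-th power of the average is thus
$$\ll\mathbb E_{x,h}\Delta_{c_2h_2}\cdots\Delta_{c_rh_r}f_1(x).$$
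Now $\mathbb E_{x,h}\Delta_{ch}g(x)=\sum_{c\xi=0}|\hat g(\xi)|^2\le|c|\,\|g\|_{U^2}^2$. Using nonnegativity again to remove $c_3,\dots,c_r$, we get the bound
$$\ll\mathbb E_{h_3,\dots,h_r}\|\Delta_{h_3}\cdots\Delta_{h_r}f_1\|_{U^2}^2\le\|f_1\|_{U^r}^{2^{r-1}}.\qquad∎$$

### 4.3 Conventions

Fix $\mathcal F$; implied constants may now depend on it. Let $s$ be the largest number of forms in one of its systems, and put $S=2s$. For small $\varepsilon>0$ let
$$R=\exp((\log1/\varepsilon)^{C_0}),$$
where $C_0$ is a large constant.

A quantity is *controlled* if it is at most $\exp(R^{O(1)})$. A rational vector or matrix has *controlled height* if its numerators and denominators are controlled. A subspace has controlled height if it has a basis of controlled height. All dimensions below are $R^{O(1)}$, and all steps and degrees are $O(1)$. By Cramer's rule, solving a consistent linear system preserves controlled height.

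We identify a simply connected nilpotent Lie group with its Lie algebra, and write $x*y$ for the Baker–Campbell–Hausdorff product. The $n$-th power of $x$ is then $nx$. Polynomial sequences are exactly the polynomials whose coefficients of degree $i$ lie in the $i$-th term of the filtration.

Let $W$ be a common denominator of the Baker–Campbell–Hausdorff coefficients up to degree $S$. A *model group* is $G=\mathfrak g=\mathbb R^d$, with $d\le R^{O(1)}$, equipped with a nilpotent bracket of step at most $S$ whose structure constants are controlled integers divisible by $W$. Then $\Gamma=\mathbb Z^d$ is a cocompact subgroup. We use three standard facts; compare [11, Appendix B].

**(F1)** Let $H=\mathfrak h$ be a rational subalgebra of controlled height. Then $\mathfrak h\cap\mathbb Z^d$ has a controlled $\mathbb Z$-basis adapted to the lower central series of $\mathfrak h$. This is a Mal'cev basis for $H/(H\cap\Gamma)\cong H\Gamma/\Gamma$. So this nilmanifold and its quotients by the groups $H_{(i)}$ have controlled complexity.

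Call a function on $H\Gamma/\Gamma$ *controlled* if, for a controlled $K$, we have $|F|\le K$ and $|F(u*x)-F(x)|\le K|u|$ for all $u\in H$. This is equivalent to having controlled Lipschitz norm, since both conditions amount to Lipschitz bounds along the one-parameter groups of the basis.

**(F2)** Every element of $G$ has the form $u*\gamma$ with $|u|$ controlled and $\gamma\in\Gamma$.

**(F3)** If $|x|$ and $|x'|$ are controlled, then $\operatorname{Ad}(x)$ has controlled norm, and $|x'*(-x)|\le K|x'-x|$ for a controlled $K$. In particular, left translation by $x$ preserves the class of controlled functions on $G/\Gamma$.

## 5. A periodic linear model

If $v\in\frac1N\mathbb Z^d$, then $n\mapsto(nv)\Gamma$ is $N$-periodic. We show that such orbits suffice in the inverse theorem, with $|v|$ bounded independently of $N$. The construction adapts Manners's periodisation [13], which builds on work of Furstenberg and of Green, Tao and Ziegler. A second variable makes the orbit linear with a bounded generator.

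**Lemma 8.** *Let $f:\mathbb Z_N\to[-1,1]$ have $\|f\|_{U^{s+1}}>\varepsilon$. Then there are a model group $G$, a vector $v\in\frac1N\mathbb Z^d$ of controlled norm, and a controlled $F:G/\Gamma\to[-1,1]$ with $\mathbb E_nf(n)F(nv)\ge1/R$.*

*Proof.* Let $\phi(x)=\max(0,1-10|x|)$. Its translates by $j/10$, $0\le j\le9$, form a partition of unity on $\mathbb R/\mathbb Z$. On an interval of length $N/5$, parallelepipeds modulo $N$ are parallelepipeds in $\mathbb Z$. So, by the triangle inequality, for some translate $\phi_1$ the function $f(n)\phi_1(n/N)$ on $\mathbb Z$ has Gowers norm at least $\varepsilon/10$ on an interval of $N$ integers containing its support.

Apply Theorem A, take a real or imaginary part, and rescale. We obtain $G_0/\Gamma_0$ of dimension and complexity at most $R$, a polynomial sequence $g$, and $F_0:G_0/\Gamma_0\to[-1,1]$ of Lipschitz norm at most $R$, with
$$\frac1N\sum_{n\in\mathbb Z}f(n)\phi_1(n/N)F_0(g(n))\ge1/R.\tag{5}$$
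Let $\mathfrak g_0=\mathfrak g_1\supseteq\dots\supseteq\mathfrak g_{s+1}=0$ be the filtration. Mal'cev coordinates are polynomials of bounded degree in exponential coordinates, with no constant term and with coefficients of controlled height. So we can multiply the Mal'cev basis by a controlled integer to get a basis $(X_i)$ whose integer span lies in $\Gamma_0$ and whose structure constants lie in $W\mathbb Z$.

*The group.* Let $\mathfrak p$ be the Lie algebra of polynomials $\sum p_{ab}x^ay^b$ with $p_{ab}\in\mathfrak g_{a+b}$, under the pointwise bracket. Let $\mathfrak g=\mathfrak p\rtimes\mathbb R^2$, where $\mathbb R^2$ acts through $\partial_x,\partial_y$.

Give these two derivations weight $1$. Give $x^ay^bX$ weight at least $2i-a-b$ when $X\in\mathfrak g_i$ and $i\ge\max(1,a+b)$. Weights are at least $1$, they add under brackets, and elements of weight greater than $2s$ vanish. So $\mathfrak g$ has step at most $S$. The basis
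$$\partial_x,\quad\partial_y,\quad W^{a+b}x^ay^bX_i\quad(X_i\in\mathfrak g_{a+b})$$
makes $\mathfrak g$ a model group. Each element is uniquely $t*p$ with $t\in\mathbb R^2$ and $p\in\mathfrak p$, and $t*p*(-t)=p(\cdot+t)$.

*The function.* Put $\chi(t_1,t_2)=\phi(t_1)\phi_1(t_2)$ and
$$F_1(t*p)=\sum_{m\in\mathbb Z^2}\chi(m-t)F_0(p(m)).$$
At most one term is nonzero, so $|F_1|\le1$. The function is right-invariant under $\mathfrak p\cap\Gamma$, whose elements map $\mathbb Z^2$ into $\Gamma_0$. It is right-invariant under $\mathbb Z^2$, because $t*p*m=(t+m)*p(\cdot-m)$. Hence it is a function on $G/\Gamma$.

Left multiplication by an element of $\mathbb R^2$ only shifts $\chi$. Left multiplication by $u\in\mathfrak p$ replaces $p(m)$ by $u(m-t)*p(m)$, and $m-t$ is bounded on the support of $\chi$. So $F_1$ is controlled.

*The orbit.* Let $h(x,y)=g(x+Ny)\in\mathfrak p$ and $w=(1,-1/N)\in\mathbb R^2$. Then
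$$F_1(nw*h)=\sum_{j\in\mathbb Z}\phi_1(n/N+j)F_0(g(n+jN)).$$
By (5), this function has correlation at least $1/R$ with $f$.

Since $(\partial_x-N^{-1}\partial_y)h=0$, the elements $w$ and $h$ commute. Write $h=u*\gamma$ as in (F2), and set
$$v=(-u)*w*u=\gamma*w*(-\gamma).$$
The first expression shows that $|v|$ is controlled. The second shows that $Nv\in\Gamma$. Finally, $F(x)=F_1(u*x)$ is controlled, and $F(nv)=F_1(nw*u)=F_1(nw*h)$. ∎

The next lemma is a standard projected energy-decrement argument.

**Lemma 9.** *Let $\mathcal C\subseteq[0,1]^J$ be compact and convex, with $J\le R^{O(1)}$, and let $f:\mathbb Z_N\to\mathcal C$. Then there are a model group $G$, a vector $v\in\frac1N\mathbb Z^d$ of controlled norm, and a controlled $F:G/\Gamma\to\mathcal C$ such that $P(n)=F(nv)$ satisfies $\|f_j-P_j\|_{U^{s+1}}\le\varepsilon$ for every $j$.*

*Proof.* Start with a constant $F$. If the conclusion fails for $j$, apply Lemma 8 to $f_j-P_j$, obtaining $G_1,v_1,F_1$. Pass to $G\times G_1$, the vector $(v,v_1)$, and the function
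$$\Pi\big(F(x)+R^{-1}F_1(x_1)e_j\big).$$
Here $e_j$ is the $j$-th coordinate vector and $\Pi$ is the Euclidean nearest-point projection onto $\mathcal C$.

Since $\Pi$ is $1$-Lipschitz and fixes $f(n)$, the quantity $\sum_j\|f_j-P_j\|_2^2$ falls by at least $R^{-2}$. So the process stops within $JR^2$ steps. Dimensions and Euclidean Lipschitz constants grow additively, so the final objects have the stated bounds. ∎

## 6. Linear relations determine the averages

Let $G$ be a model group and $D=O(1)$. An *orbit map* is a linear map $V:\mathbb Z^D\to\mathfrak g$ whose image is commutative and whose matrix is rational, of controlled norm. Its denominators are unrestricted. The sequence $(Vn)\Gamma$ is periodic, and $\mathbb E_n$ denotes the mean over a period.

The next proposition is the main step. It compares two orbits without determining the distribution of either. The importance of linear relations in the Lie algebra was brought out by Altman [1].

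**Proposition 10.** *Let $F$ be a controlled function on $G/\Gamma$, and let $1/\delta$ be controlled. There is a controlled $K$, depending only on the bounds for the data, such that any orbit maps with $V\sim_KV'$ satisfy*
$$|\mathbb E_nF(Vn)-\mathbb E_nF(V'n)|\le\delta.$$

*Proof.* We prove a more general statement by induction on $r\le S$.

> **$(P_r)$** Let $H=\mathfrak h$ be a rational subalgebra of controlled height. Let $U$ be a controlled integer matrix such that, for all $n$,
> $$[Un,\mathfrak h]\subseteq\mathfrak h,\qquad(V-U)n\in\mathfrak h,\qquad(V'-U)n\in\mathfrak h.$$
> Then the conclusion holds for every controlled $F$ on $H\Gamma/\Gamma$ that is invariant under $H_{(r+1)}$.

The image of $U$ need not be commutative. Since $Un\in\Gamma$ normalises $H$, the polynomial
$$g(n)=Vn*(-Un)$$
takes values in $H$, and $g(n)\Gamma=(Vn)\Gamma$. Also, left translation by $Vn$ preserves $H\Gamma/\Gamma$. The same holds for $V'$, so the statement makes sense.

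The proposition is $(P_S)$ with $H=G$ and $U=0$. In $(P_0)$ the function is constant. Now let $r\ge1$ and assume $(P_{r-1})$.

*Step 1: reduction to one frequency.* Regard $F$ as a function on the nilmanifold of $\bar H=H/H_{(r+1)}$. Convolve it with a Fejér kernel on the central torus coming from $\bar H_{(r)}$. This approximates $F$ uniformly, to within $\delta/4$, by a sum of a controlled number of controlled functions. Each of them satisfies
$$F(z*x)=e(\xi(z))F(x)\qquad(z\in H_{(r)})$$
for a controlled frequency $\xi$.

After dividing $\delta$ by a controlled factor, it suffices to treat one such function. If $\xi=0$, apply $(P_{r-1})$. If both means have modulus at most $\delta/2$, we are done. By symmetry we may assume that $\xi\ne0$ and $|\mathbb E_nF(g(n))|>\delta/2$.

*Step 2: exact relations.* The polynomial $g$ has degree at most $S$. It is therefore a polynomial sequence in $\bar H$ for the filtration $\bar H_i=\bar H_{(\lceil i/S\rceil)}$, $i\ge1$. Apply Theorem B with $X$ a multiple of the period. We get at most $\dim H$ controlled horizontal characters $\eta_i$ of $H$, such that $\xi$ kills all commutators of length $r$ in their common kernel.

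The coefficients of $\eta_i\circ g$ are rational, with denominators bounded independently of $X$ and $\eta_i$. Taking $X$ large enough forces the nonconstant binomial coefficients $a_{ij}$ to be integers. Since $g(0)=0$, we conclude that
$$\eta_i(g(n))\in\mathbb Z\qquad(n\in\mathbb Z^D).$$

*Step 3: an invariant subalgebra.* Because $V$ has commutative image,
$$g(m)*\operatorname{Ad}(Um)g(n)=g(m+n)*\gamma,\qquad\gamma=U(m+n)*(-Un)*(-Um).$$
Clearly $\gamma\in\Gamma$, and the identity shows that $\gamma\in H$. Hence the linear functionals $\eta_{i,m}=\eta_i\circ\operatorname{Ad}(Um)$ on $\mathfrak h$ satisfy
$$\eta_{i,m}(g(n))\in\mathbb Z\qquad(m,n\in\mathbb Z^D).\tag{6}$$

Let $\mathfrak h'\subseteq\mathfrak h$ be their common kernel. As $\eta_{i,m}$ is a polynomial in $m$ of degree at most $S$, the values $m\in\{0,\dots,S\}^D$ suffice to define it. So $\mathfrak h'$ has controlled height. It contains $[\mathfrak h,\mathfrak h]$, so it is an ideal of $\mathfrak h$.

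Since $\gamma\in H$, the maps $\operatorname{Ad}(Um)\operatorname{Ad}(Un)$ and $\operatorname{Ad}(U(m+n))$ agree on $\mathfrak h/[\mathfrak h,\mathfrak h]$. Thus $\operatorname{Ad}(Un)$ preserves $\mathfrak h'$, and so does its logarithm $\operatorname{ad}(Un)$. It follows that every element of $Un+\mathfrak h$ normalises $\mathfrak h'$. By Step 2, $F$ is invariant under $H'_{(r)}$.

*Step 4: the second orbit satisfies the same relations.* For each coordinate vector $e_j$, the polynomial $t\mapsto\eta_{i,m}(g(te_j))$ is integer-valued by (6), and has degree at most $S$. Its linear coefficient is $\eta_{i,m}((V-U)e_j)$, which therefore lies in $\frac1{S!}\mathbb Z$. For $m\in\{0,\dots,S\}^D$ this coefficient also has controlled size, and hence controlled height.

We can therefore find $Y_j\in\mathfrak h$ of controlled height with $\eta_{i,m}(Y_j)=\eta_{i,m}((V-U)e_j)$ for all these $i,m$. Define $U_1e_j=Ue_j+Y_j$. Then
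$$(V-U_1)e_j\in\mathfrak h'\qquad(1\le j\le D).$$
These are affine equations of controlled height in the entries of $V$. For a large enough controlled $K$, the hypothesis $V\sim_KV'$ shows that they hold for $V'$ too.

*Step 5: induction.* Choose a controlled positive integer $q$ with $qU_1$ integral. For $a\in\{0,\dots,q-1\}^D$, define $F_a(x)=F(Va*x)$ on $H'\Gamma/\Gamma$. This function is controlled by (F3). It is invariant under $H'_{(r)}$, because $Va$ normalises that group.

We have $qV\sim_{K/q}qV'$. Applying $(P_{r-1})$ to $\mathfrak h'$, $qU_1$, $qV$, $qV'$ and $F_a$ gives, for a large enough controlled $K$,
$$|\mathbb E_nF(Va*qVn)-\mathbb E_nF(Va*qV'n)|\le\delta/2.$$
The element $V'a*(-Va)$ lies in $H$, and its norm is at most a controlled multiple of $1/K$. So replacing $Va$ by $V'a$ in the second mean changes it by at most $\delta/2$.

Finally, $Va*qVn=V(a+qn)$, and likewise for $V'$. Averaging over $a$ proves $(P_r)$. The induction has bounded depth, so the final $K$ is controlled. ∎

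**Corollary 11.** *Let $F_1,\dots,F_T$ be controlled functions on $G/\Gamma$, with $T=O(1)$. Let $\lambda_1,\dots,\lambda_T$ be integer forms in $O(1)$ variables with controlled coefficients, and let $1/\delta$ be controlled. Let $v,v'$ be rational vectors of controlled norm. If $v\sim_Kv'$ for a large enough controlled $K$, then*
$$\Big|\mathbb E_n\prod_iF_i(\lambda_i(n)v)-\mathbb E_n\prod_iF_i(\lambda_i(n)v')\Big|\le\delta.$$

*Proof.* Apply Proposition 10 in $G^T$ to $Vn=(\lambda_i(n)v)_i$ and $V'n=(\lambda_i(n)v')_i$. An affine equation of controlled height in the entries of $V$ is one of controlled height in the entries of $v$. ∎

## 7. Proofs of Theorem 2 and Corollary 3

When some forms are proportional, $S_\Psi$ need not be controlled by any Gowers norm. We therefore transfer the joint law of the values of $1_A$ on a large set of dilates of a point. We then assemble a set in $\mathbb Z_M$ from independent samples of these laws.

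### Encoding dilates

Split each $\Psi\in\mathcal F$ into proportionality classes. Write the $j$-th class as $\{aL_j:a\in I_j\}$, where $L_j$ is an integer form and $I_j$ is a set of nonzero integers with gcd $1$. The $L_j$ are pairwise independent. With $A_I(y)=\prod_{a\in I}1_A(ay)$, we have
$$S_\Psi(A)=\mathbb E_n\prod_jA_{I_j}(L_j(n)).$$

Let $\mathcal I$ be the collection of all the sets $I_j$, and let $\mathcal P$ be the set of primes dividing some element of one of them. A prime dividing one element of $I_j$ fails to divide another. So admissibility implies that $N$ and $M$ are coprime to every prime in $\mathcal P$. Put
$$\Phi=\Big\{\pm\prod_{p\in\mathcal P}p^{k_p}:0\le k_p<1/\varepsilon\Big\},\qquad\Phi^\circ=\{b\in\Phi:bI\subseteq\Phi\text{ for all }I\in\mathcal I\}.$$
The elements of $\Phi$ are controlled, and they are units modulo $N$ and $M$. For small $\varepsilon$ we have $1\in\Phi^\circ$, $|\Phi|\le\varepsilon^{-O(1)}$ and $|\Phi^\circ|=(1-O(\varepsilon))|\Phi|$.

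For $\omega\in\{0,1\}^\Phi$, let $z(\omega)$ be the vector with coordinates
$$z(\omega)_{I,b}=\prod_{a\in I}\omega_{ab}\qquad(I\in\mathcal I,\ b\in\Phi^\circ).$$
Let $\mathcal C$ be the convex hull of these vectors. The function $x\mapsto(A_I(bx))_{I,b}$ takes values in $\mathcal C$. Lemma 9 gives $P(x)=F(xv)\in\mathcal C$ with
$$\|P_{I,b}-A_I(b\,\cdot)\|_{U^{s+1}}\le\varepsilon.$$
Dilation by a unit preserves Gowers norms. Together with Lemma 7 and telescoping, this gives
$$\|P_{I,b}-P_{I,1}(b\,\cdot)\|_{U^{s+1}}\le2\varepsilon,\qquad\mathbb E_n\prod_jP_{I_j,1}(L_j(n))=S_\Psi(A)+O(\varepsilon).\tag{7}$$

### Changing the modulus

Assume $Q\ge\exp(R^{C_1})$ for a large constant $C_1$. Lemma 4 then gives $v'\in\frac1M\mathbb Z^d$ with $v\sim_Kv'$, for the controlled $K$ needed in the following use of Corollary 11. Define $P'(x)=F(xv')\in\mathcal C$ on $\mathbb Z_M$.

The $2^{s+1}$-th power of the norm in (7) is a signed sum of $O(1)$ averages of the kind in Corollary 11. The second expression in (7) is also such an average. Hence
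$$\|P'_{I,b}-P'_{I,1}(b\,\cdot)\|_{U^{s+1}}\le3\varepsilon,\qquad\mathbb E_n\prod_jP'_{I_j,1}(L_j(n))=S_\Psi(A)+O(\varepsilon).$$
Put $\widetilde P_I(y)=\mathbb E_{b\in\Phi^\circ}P'_{I,b}(b^{-1}y)$. Then $\|\widetilde P_I-P'_{I,1}\|_{U^{s+1}}\le3\varepsilon$, and Lemma 7 gives
$$\mathbb E_{n\in\mathbb Z_M^D}\prod_j\widetilde P_{I_j}(L_j(n))=S_\Psi(A)+O(\varepsilon).\tag{8}$$

### Building the set

We use the familiar least-label rule for random clustering. For each $x\in\mathbb Z_M$ choose, all independently:

- a label $\ell(x)$, uniform in $[0,1]$;
- a vector $\omega^x\in\{0,1\}^\Phi$ with $\mathbb E\,z(\omega^x)=P'(x)$, which is possible because $P'(x)\in\mathcal C$.

For $y\in\mathbb Z_M$, let $b\in\Phi$ minimise $\ell(b^{-1}y)$, breaking ties in a fixed order. Call $x=b^{-1}y$ the *root* of $y$, and put $y$ in $A'$ exactly when $\omega^x_b=1$.

Let $Z_I=\{a/b:a\in I,\ b\in\Phi\}\subset\mathbb Q$. The variable $A'_I(y)$ depends only on the choices made at the points of $Z_Iy$. Each set $a\Phi^{-1}$ with $a\in I$ contains $(\Phi^\circ)^{-1}$, so $|Z_I|=(1+O(\varepsilon))|\Phi^\circ|$.

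Suppose the points $\zeta y$, $\zeta\in Z_I$, are distinct. For each $b\in\Phi^\circ$, with probability $1/|Z_I|$ the least label among them is at $x=b^{-1}y$. In that event, every $ay=(ab)x$ with $a\in I$ has root $x$, and $A'_I(y)=z(\omega^x)_{I,b}$. These events are disjoint and have total probability $1-O(\varepsilon)$. Therefore
$$\mathbb E\,A'_I(y)=\widetilde P_I(y)+O(\varepsilon).\tag{9}$$

Fix $\Psi\in\mathcal F$. Call $n\in\mathbb Z_M^D$ *good* if the points $\zeta L_j(n)$, over all $j$ and all $\zeta\in Z_{I_j}$, are distinct. After clearing denominators, each possible coincidence is the vanishing of a nonzero integer form with controlled coefficients. A nonzero form with coefficients at most $H$ takes any given value modulo $M$ with probability at most $H/M$. As $M\ge Q$, all but a fraction $\varepsilon$ of the $n$ are good.

For good $n$, the variables $A'_{I_j}(L_j(n))$ are independent. So (8) and (9) give
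$$\mathbb E\,S_\Psi(A')=S_\Psi(A)+O(\varepsilon).$$

Changing the choices at one point $x$ affects at most $|\Phi|$ elements of $A'$, and so changes $S_\Psi(A')$ by $O(|\Phi|/M)$. By the Efron–Stein inequality, the variance of $S_\Psi(A')$ is $O(|\Phi|^2/M)\le\varepsilon^3$. By Chebyshev's inequality, some outcome has $S_\Psi(A')=S_\Psi(A)+O(\varepsilon)$ for all $\Psi\in\mathcal F$ at once.

Our only requirement was $\log\log Q\ge C_1(\log1/\varepsilon)^{C_0}$. For large $Q$ this holds with $\varepsilon=\exp(-(\log\log Q)^{1/(2C_0)})$, and bounded $Q$ is absorbed into $C$. This proves Theorem 2. ∎

### Proof of Corollary 3

Add to the family the system consisting of the single form $n$, so that densities are transferred as well. Adding one element to $A'$ changes $S_\Psi(A')$ by $O(1/M)$, so we can restore any lost density. Thus for admissible $N\preceq_QM$,
$$m_\Psi(\alpha,M)\le m_\Psi(\alpha,N)+O\big(\exp(-(\log\log Q)^c)\big).\tag{10}$$

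(a) Apply (10) in both directions to large primes $p<p'$, with $Q=p-1$.

(b) Let $(N_i)$ and $(M_j)$ be two such sequences, and suppose every eventual divisor of the first is an eventual divisor of the second. For each fixed $Q$ we have $N_i\preceq_QM_j$ for all large $i,j$. By (10),
$$\limsup_jm_\Psi(\alpha,M_j)\le\liminf_im_\Psi(\alpha,N_i).$$
Taking the two sequences equal gives convergence. The other assertions follow from the same inequality.

(c) We use the removal lemma of Král', Serra and Vena [10] and Shapira [14]. It says that for all $t$ and $\eta>0$ there is $\delta>0$ with the following property: if at most a fraction $\delta$ of the points of a subspace of $\mathbb F_p^t$ lie in $A^t$, then one can delete at most $\eta p$ elements of $A$ so that none do.

Let $A\subseteq\mathbb Z_p$ be extremal and let $p'$ be another prime. Theorem 2 gives $A'\subseteq\mathbb Z_{p'}$ with density $|A|/p+o(1)$ and $S_\Psi(A')=o(1)$ for all $\Psi\in\mathcal F$, as $\min(p,p')\to\infty$. Apply the removal lemma to the image of each $\Psi$ modulo $p'$. After $o(p')$ deletions, all these counts are zero. By symmetry in $p$ and $p'$, the extremal densities form a Cauchy sequence. ∎
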